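\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\ca}{\mathrm{ca}}
\DeclareMathOperator*{\gsup}{g\,sup}

\begin{document}

\title{The Fatou Property and Dual Representation\\ of Finite Convex Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
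\maketitle

\begin{abstract}
We ask when a convex functional with the Fatou property has a dual
representation by countably additive measures. For functionals that may
take the value $+\infty$, this is known to fail on an atomless Orlicz
space unless the Young function or its conjugate satisfies the
$\Delta_2$-condition. We prove that for finite-valued functionals it holds
on \emph{every} Orlicz space, with the supremum attained on a dense set,
and on the space of bounded continuous functions over \emph{every} Polish
space. Neither monotonicity nor law invariance is assumed. On a general
Banach function space, it holds if and only if the K\"othe dual has
Corson's property (C). It fails on a rearrangement invariant space defined
by a weakly compact set of models. Over a separable probability space, a
representation survives on all function spaces if a meagre set of measures
may be discarded.

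\medskip\noindent\textbf{Key words:} Fatou property, convex duality,
singular measures, Orlicz spaces, risk measures, model uncertainty
\end{abstract}

\section{Introduction}

Consider a convex functional $F$ on a Banach function space $X$ over a
probability space $(\Omega,\mathcal F,\PP)$. If $F$ is norm continuous, it
can be recovered from its conjugate $F^*$ on the dual $X^*$. In general,
however, $X^*$ contains singular elements, and one would like to use only
the K\"othe dual $X'$, whose elements are countably additive measures:
\begin{equation}\label{eq:rep}
F(\xi)=\sup_{\eta\in X'}\bigl(\E[\xi\eta]-F^*(\eta)\bigr),
\quad\forall\xi\in X.
\end{equation}
By dominated convergence, \eqref{eq:rep} implies the \emph{Fatou property}
\begin{equation}\label{eq:Fatou}
\xi_n\to\xi\text{ a.s.},\ \sup_n|\xi_n|\in X
\ \Rightarrow\ F(\xi)\le\liminf_nF(\xi_n).
\end{equation}
On $L^\infty$ the converse holds too, by the Krein--\v Smulian theorem.
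This fact underlies Delbaen's representation of risk measures \cite{De02}.
It is also how Owari \cite{Ow15} passes from his robust version of
Rockafellar's conjugate formula \cite{Ro} to the dual representation of
\[
\mathcal I_{f,\gamma}(\xi)
=\sup_{Q\ll\PP}\bigl(\E_Q[f(\cdot,\xi)]-\gamma(Q)\bigr),\quad\xi\in L^\infty .
\]
As shown there, $\mathcal I^*_{f,\gamma}$ may be finite at singular
measures even if $\mathcal I_{f,\gamma}$ is finite everywhere. The Fatou
property ensures that one can nevertheless do without them.

The subject of this paper is the implication
\eqref{eq:Fatou}~$\Rightarrow$~\eqref{eq:rep} \emph{beyond $L^\infty$}.
Unbounded claims lead to an Orlicz space $L^\Phi$, and non-dominated sets
of models lead to the space $C_b(E)$ over a Polish space $E$. In neither
case need the unit ball be compact for the topology induced by the
measures, so the Krein--\v Smulian theorem does not apply. For function
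spaces the implication was asserted by Biagini and Frittelli \cite{BF},
but their argument has a gap \cite{GX}, and Owari \cite[p.~3585]{Ow14}
posed it as an open problem. Gao, Leung and Xanthos \cite{GLX} then showed
that, on an atomless Orlicz space, it holds for all convex
$F:L^\Phi\to(-\infty,\infty]$ exactly when $\Phi$ or its conjugate
satisfies the $\Delta_2$-condition.

Our main result (Theorem~\ref{thm:Orlicz}) is that this obstruction
disappears for \emph{finite-valued} functionals: for them,
\eqref{eq:Fatou} and \eqref{eq:rep} are equivalent on every Orlicz space.
Theorem~\ref{thm:Cb} proves the same on $C_b(E)$, where it was known for
monotone functionals. Theorem~\ref{thm:char} identifies all function
spaces on which the equivalence holds. They include the Musielak--Orlicz,
Lorentz, Marcinkiewicz and Orlicz--Lorentz spaces, but not all of the
robust spaces of \cite{Ow15}: Example~\ref{ex:tree} gives a finite
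coherent risk measure with the Fatou property that dominates no countably
additive probability at all. Theorem~\ref{thm:generic} describes what the
Fatou property means on such a space.

The idea is to replace compactness by countability. Any countable set of
positions lies in a subspace which is a dual Banach space for a stronger
norm. There the Krein--\v Smulian theorem gives an affine minorant of $F$,
and the finiteness of $F$ forces this minorant to come from a measure that
acts on the whole space. A Lindel\"of property of the space of measures
then gives one measure that works for all positions.

One use of these results is in Fenchel duality, which motivated
\cite{Ow15}. The value function
$\xi\mapsto\inf_{\zeta\in\mathcal C}I(\xi+\zeta)$ of a hedging or robust
utility problem is an infimum, so it comes with no evident weak lower
semicontinuity. Corollary~\ref{cor:Fenchel} shows that the singular
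measures can be dropped from the dual problem precisely when this function
passes the sequential test \eqref{eq:Fatou}.

\section{Preliminaries}

All vector spaces are real, and $L^0$ carries the topology of convergence
in probability. We write $\ind_A$ for the indicator of an event, and
$\delta_C$ for the function equal to $0$ on $C$ and to $\infty$ elsewhere.

\subsection{Function Spaces}

A \emph{function space} is a Banach space $X$ with
$L^\infty\subset X\subset L^1$ such that $\xi\in X$ and $|\zeta|\le|\xi|$
imply $\zeta\in X$ and $\|\zeta\|\le\|\xi\|$. Its \emph{K\"othe dual} $X'$
consists of the $\eta\in L^0$ with
\begin{equation}\label{eq:Kothe}
\|\eta\|_{X'}:=\sup\{\E[|\xi\eta|]:\ \xi\in L^\infty,\ \|\xi\|\le1\}<\infty.
\end{equation}
By monotone convergence, the supremum is unchanged if $\xi$ runs through
the whole unit ball of $X$. Thus $X'$ is a subspace of $X^*$. It contains
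$L^\infty$, and its closed balls are closed in $L^0$ by Fatou's lemma. For
$\nu\in X^*$,
\begin{equation}\label{eq:regular}
\lim_{\PP(A)\to0}\nu(\xi\ind_A)=0,\ \forall\xi\in X
\quad\Rightarrow\quad\nu\in X'.
\end{equation}
Indeed, $A\mapsto\nu(\ind_A)$ then has a density $\eta\in L^1$. It
represents $\nu$ on $L^\infty$, so it lies in $X'$ by \eqref{eq:Kothe},
and $\nu(\xi)=\lim_n\nu(\xi\ind_{\{|\xi|\le n\}})=\E[\xi\eta]$ on $X$. The
space $X$ is \emph{order continuous} if $\|\xi\ind_A\|\to0$ as
$\PP(A)\to0$, for each $\xi\in X$.

A \emph{Young function} is an even, lower semicontinuous (lsc), convex
function $\Phi:\R\to[0,\infty]$ which vanishes at $0$, is finite near $0$
and is not identically $0$. The Orlicz space $L^\Phi$ has the norm
$\|\xi\|_\Phi=\inf\{\lambda>0:\E[\Phi(\xi/\lambda)]\le1\}$. With
$\Psi:=\Phi^*$, we have $(L^\Phi)'=L^\Psi$ with equivalent norms. The same
holds for Musielak--Orlicz spaces, in which $\Phi$ also depends on
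$\omega$.

A convex weakly compact set $\mathcal P\subset L^1$ of probabilities
containing $\PP$ defines the function space
\[
L^{\mathcal P}:=\Bigl\{\xi\in L^0:\ \sup_{Q\in\mathcal P}\E_Q[|\xi|]<\infty\Bigr\}.
\]
The closure $M^{\mathcal P}_u$ of $L^\infty$ in it is order continuous.
These are the spaces $L^{\rho_\gamma}$ and $M^{\rho_\gamma}_u$ of
\cite{Ow15} for $\gamma=\delta_{\mathcal P}$.

\subsection{Convex Functionals}

For $F:X\to(-\infty,\infty]$ put
$F^*(\eta):=\sup_{\xi\in X}(\E[\xi\eta]-F(\xi))$. By the Fenchel--Moreau
theorem, a proper convex $F$ satisfies \eqref{eq:rep} if and only if it is
$\sigma(X,X')$-lsc. We take the case $X=L^\infty$ as known: a proper
convex function on $L^\infty$ with the Fatou property is
$\sigma(L^\infty,L^1)$-lsc (see \cite[Prop.~1.1]{DO}).

Our proofs need less than finiteness.

\begin{assumption}\label{as:B}
$F:X\to(-\infty,\infty]$ is convex, and for some $\xi_1\in X$ and $r>0$,
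\begin{equation}\label{eq:B}
\sup\{F(\xi_1+\zeta):\ \zeta\in L^\infty,\ \|\zeta\|\le r\}<\infty.
\end{equation}
\end{assumption}

\begin{remark}\label{rem:finite}
A norm convergent sequence in $X$ has a subsequence which converges a.s.\
and is dominated in $X$. Hence the Fatou property implies norm lower
semicontinuity. A finite lsc convex function on a Banach space is
continuous. So a convex $F$ with the Fatou property satisfies
Assumption~\ref{as:B} whenever it is finite on $X$, or merely on the norm
closure of $L^\infty$ in $X$. For $X=L^\Phi$ with $\Phi$ finite, this
closure is the Orlicz heart.
\end{remark}

A set $C\subset X$ is \emph{order closed} if $\delta_C$ has the Fatou
property. By a \emph{finite coherent risk measure} we mean, after the
usual change of sign, an increasing sublinear function $\rho:X\to\R$ with
$\rho(\xi+c)=\rho(\xi)+c$ for $c\in\R$. We put
\[
\mathcal Q_\rho:=\{\eta\in X':\ \E[\xi\eta]\le\rho(\xi),\ \forall\xi\in X\}.
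\]
This set consists of probability densities, and
$\rho^*=\delta_{\mathcal Q_\rho}$ on $X'$.

\subsection{Countability Properties}

A family of sets has the \emph{countable intersection property} if each
countable subfamily has a common point. The following notion goes back to
Corson \cite{Co} and Pol \cite{Pol}, who considered the weak topology of a
Banach space. It is unrelated to the ``$C$-property'' of \cite{BF}.

\begin{definition}
$X'$ has \emph{property (C)} if every family of $\sigma(X',X)$-closed
convex sets with the countable intersection property has a common point.
\end{definition}

\begin{remark}\label{rem:ball}
If a family of subsets of $X'$ has the countable intersection property,
then so do its traces on some closed ball. Otherwise, for each $n$, choose
a countable subfamily with no common point of norm at most $n$. The union
of these subfamilies is countable and has no common point. In verifying
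property (C), we may therefore assume that the family lies in a ball and
is stable under countable intersections.
\end{remark}

For a real function $h$ on a nonempty complete metric space $T$, the
\emph{generic supremum} is
\[
\gsup_{t\in T}h(t):=\inf\{b\in\R:\ \{h>b\}\text{ is meagre in }T\}.
\]
It lies between $\inf h$ and $\sup h$ by Baire's theorem. A countable
union of meagre sets is meagre, so $h\le\gsup h$ off a meagre set, and
\begin{equation}\label{eq:gsup}
h_n\to h\text{ pointwise}\ \Rightarrow\ \gsup h\le\liminf_n\,\gsup h_n .
\end{equation}

\section{Statements of Main Results}

\subsection{Orlicz Spaces and Bounded Continuous Functions}

\begin{theorem}\label{thm:Orlicz}
Let $\Phi$ be any Young function, and let $F$ be a convex function on
$L^\Phi$ which is finite-valued or satisfies Assumption~\ref{as:B}. Then
$F$ has the Fatou property if and only if
\begin{equation}\label{eq:Orlicz}
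F(\xi)=\sup_{\eta\in L^\Psi}\bigl(\E[\xi\eta]-F^*(\eta)\bigr),
\quad\forall\xi\in L^\Phi.
\end{equation}
If this holds and $F$ is finite-valued, the supremum is attained for all
$\xi$ in a norm dense subset of $L^\Phi$.
\end{theorem}

The proof is in Section~\ref{sec:proofOrlicz}. The equivalence is
classical when $\Phi\in\Delta_2$. For $\Psi\in\Delta_2$ it is due to
Delbaen and Owari \cite{DO}; see also \cite{GLX}. On general Orlicz spaces
it has been obtained under structural hypotheses on $F$, such as law
invariance \cite{GLMX} or surplus invariance \cite{GM}. We know of no
earlier result for arbitrary finite functionals, even for coherent risk
measures. By \cite{GLX}, the finiteness hypothesis cannot simply be
omitted. Theorem~\ref{thm:Orlicz} shows that every counterexample is
unbounded on every ball.

For the non-dominated counterpart, let $\ca(E)$ denote the finite signed
Borel measures on a Polish space $E$, and put
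$F^*(\mu):=\sup_{\xi\in C_b(E)}(\int\xi\,d\mu-F(\xi))$.

\begin{theorem}\label{thm:Cb}
Let $E$ be a Polish space, and let $F:C_b(E)\to(-\infty,\infty]$ be a
convex function which is finite-valued or bounded above on some ball. The
following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F(\xi)=\sup_{\mu\in\ca(E)}\bigl(\int\xi\,d\mu-F^*(\mu)\bigr)$ for
all $\xi\in C_b(E)$;
\item $F(\xi)\le\liminf_nF(\xi_n)$ whenever $(\xi_n)_n$ is uniformly
bounded and converges pointwise to $\xi\in C_b(E)$;
\item the inequality in (ii) holds when $(\xi_n)_n$ is in addition
equicontinuous.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:proofCb}. Representations of
\emph{increasing} functionals on $C_b(E)$ were studied by Cheridito,
Kupper and Tangpi \cite{CKT}. For finite increasing convex $F$, the work
of Delbaen \cite{De23,De24} and Nendel \cite{Ne} shows that continuity
from below suffices for (i). That case is contained in
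(iii)~$\Rightarrow$~(i), since for an equicontinuous sequence the
functions $\inf_{k\ge n}\xi_k$ are continuous and increase to $\xi$.
Integral functionals need not be monotone, and the lack of an implication
like (ii)~$\Rightarrow$~(i) on $C_b(E)$ is pointed out in
\cite[Section~2.3]{Ow24}. Here too, some finiteness is needed.

\begin{example}[An infinite functional]\label{ex:infinite}
The following is modelled on the construction in \cite{GLX}. Let $E$ be
the disjoint union of $\N^2$ and the compact space
$\Delta=\{-1,1\}^{\N^2}$. For $v\in\ell^1(\N^2)$ define
\[
\xi_v(i,n):=4^i\sum_{j\le n}v_{ij}\ \text{ on }\N^2,\qquad
\xi_v(\theta):=\sum_{i,j}v_{ij}\theta_{ij}\ \text{ on }\Delta.
\]
Let $C$ be the convex set of bounded $\xi_v$ with
$\sum_i2^i\sum_jv_{ij}=1$. The $i$th term of this series has modulus at
most $2^{-i}\|\xi_v\|_\infty$.

Suppose $\xi_{v^k}\in C$ converges boundedly and pointwise to
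$\xi\in C_b(E)$. The restrictions to $\Delta$ converge weakly in
$C(\Delta)$, and $v\mapsto\xi_v|_\Delta$ is an isometry. Hence $v^k$
converges weakly to some $v\in\ell^1(\N^2)$. Then $\xi=\xi_v$, and
$\xi\in C$ by dominated convergence. So $\delta_C$ satisfies (ii). Now let
$v$ have the single nonzero entry $v_{ij}=2^{-i}$. Then $\xi_v\in C$,
$|\xi_v|=2^{-i}$ on $\Delta$, and $\xi_v=2^i\ind_{\{i\}\times[j,\infty)}$
on $\N^2$. Taking first $i$ and then $j$ large, we see that $0$ lies in
the $\sigma(C_b(E),\ca(E))$-closure of $C$. As $0\notin C$, (i) fails.
\end{example}

\subsection{General Function Spaces}

For functionals with the value $+\infty$, the result of \cite{GLX} was
extended to a class of Banach lattices by Tantrawan and Leung \cite{TL},
in terms of order continuity. In the finite-valued case the criterion is
of a different kind.

\begin{theorem}\label{thm:char}
For a function space $X$, the following are equivalent:
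\begin{enumerate}[label=(\roman*)]
\item \eqref{eq:rep} holds for every $F$ with the Fatou property
satisfying Assumption~\ref{as:B};
\item every order closed convex set with nonempty norm interior is
$\sigma(X,X')$-closed;
\item \eqref{eq:rep} holds for every finite convex $F$ with the Fatou
property;
\item $\mathcal Q_\rho\ne\emptyset$ for every finite coherent risk measure
$\rho$ with the Fatou property;
\item $X'$ has property (C).
\end{enumerate}
\end{theorem}

See Section~\ref{sec:proofChar} for the proof. By (iv), if the
representation fails for one finite functional, then there is a risk
measure all of whose scenarios have a singular part. This does happen
(the details are in Appendix~\ref{app}).

\begin{example}[No countably additive scenario]\label{ex:tree}
Let $\PP$ be atomless. Let $\mathbb T$ be the set of finite $0$--$1$
sequences, including the empty one, and fix a bijection
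$n:\mathbb T\to\N=\{1,2,\dots\}$. For $\beta\in\{0,1\}^\N$, write
$s\prec\beta$ if $s\in\mathbb T$ is an initial segment of $\beta$. Choose
disjoint events $A_s$ with probabilities $p_s:=4^{-n(s)^2}$, and put
$h_s:=p_s^{-1/2}\ind_{A_s}$. Let $\xi^\downarrow$ be the decreasing
rearrangement of $|\xi|$, and let $X$ be the space of all $\xi\in L^0$
with
\begin{equation}\label{eq:treenorm}
\|\xi\|:=\sup_{\beta\in\{0,1\}^\N}\sum_{s\prec\beta}
p_s^{-1/2}\int_0^{p_s}\xi^\downarrow(u)\,du<\infty.
\end{equation}
Then $X$ is a rearrangement invariant function space, and
$X=L^{\mathcal P}$ for a convex weakly compact set $\mathcal P$. Let
$Q_\beta$ be the probability whose density is proportional to
$g_\beta:=\sum_{s\prec\beta}h_s$. Then
\[
\rho(\xi):=\gsup_{\beta\in\{0,1\}^\N}\E_{Q_\beta}[\xi]
\]
is a finite coherent risk measure on $X$ with the Fatou property, and
$\mathcal Q_\rho=\emptyset$.
\end{example}

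The example carries over to a dominated setting the folklore fact that the
generic supremum of bounded Borel functions on the Cantor set dominates no
Borel probability. Baire category is in fact the only mechanism involved,
as the next theorem shows. It is proved in Section~\ref{sec:proofGeneric}.

\begin{theorem}\label{thm:generic}
Suppose that $L^1$ is separable. Let $X$ be any function space, and let
$F$ be a convex function on $X$ which is finite-valued or satisfies
Assumption~\ref{as:B}. Then $F$ has the Fatou property if and only if
\begin{equation}\label{eq:generic}
F(\xi)=\gsup_{t\in T}\bigl(\E[\xi\eta_t]-c(t)\bigr),\quad\forall\xi\in X,
\end{equation}
for some complete metric space $T$, some continuous map $t\mapsto\eta_t$
from $T$ to $L^0$ with values in $X'$, and some $c:T\to\R$.
\end{theorem}

\subsection{Examples of Good Spaces and Fenchel Duality}

Property (C) follows from a condition that is usually easy to check.

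\begin{definition}\label{def:tails}
A function space $X$ has \emph{countably separated tails} if there are
sets $U_m,V_m\subset L^0_+$, $m\in\N$, such that
\begin{enumerate}[label=(\alph*)]
\item $\E[uv]\le1$ for all $u\in U_m$ and $v\in V_m$;
\item for each $\xi\in X$ and $\eta\in X'$ there are $m,k\in\N$ such that
$|\xi|\ind_A\in U_m$ and $|\eta|\ind_A\in V_m$ whenever $\PP(A)<1/k$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tails}
If $X$ has countably separated tails, then $X'$ has property (C).
\end{proposition}

The proof is in Section~\ref{sec:proofOrlicz}. The following function
spaces have countably separated tails, and so satisfy all the conditions
of Theorem~\ref{thm:char}.

\begin{example}[Orlicz and Musielak--Orlicz spaces]\label{ex:Orlicz}
Take
\begin{align*}
U_m&=\{u\ge0:\ \E[\Phi(u/m)]\le1/(2m^2)\},\\
V_m&=\{v\ge0:\ \E[\Psi(v/m)]\le1/(2m^2)\}.
\end{align*}
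Young's inequality $uv\le m^2(\Phi(u/m)+\Psi(v/m))$ gives (a). For (b),
choose $m$ so that $\Phi(\xi/m)$ and $\Psi(\eta/m)$ are integrable.
\end{example}

\begin{example}[Lorentz and Marcinkiewicz spaces]
If $X$ is order continuous, take $U_m=\{u\ge0:\|u\|\le1/m\}$ and
$V_m=\{v\ge0:\|v\|_{X'}\le m\}$. If $X'$ is order continuous, exchange $m$
and $1/m$. The first case covers $M^{\mathcal P}_u$ and the Lorentz spaces
$L^{p,q}$ with $1<p<\infty$, $1\le q<\infty$. The second covers weak $L^p$
and the other Marcinkiewicz spaces different from $L^1$.
\end{example}

\begin{example}[Calder\'on--Lozanovski\u\i\ spaces]
Let $\varphi:\R_+^2\to\R_+$ be nonzero, continuous, concave and positively
homogeneous. The space $X=\varphi(X_0,X_1)$ consists of the $\xi$ with
$|\xi|\le\varphi(\xi_0,\xi_1)$ for some $0\le\xi_i\in X_i$.
Lozanovski\u\i's duality theorem (see \cite[Ch.~15]{Ma}) states that
$X'=\hat\varphi(X_0',X_1')$, where
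$\hat\varphi(c,d)=\inf_{a,b>0}(ac+bd)/\varphi(a,b)$. Suppose that each
$X_i$ has countably separated tails, with sets $U^i_m,V^i_m$. Put
\begin{align*}
U_{m,l}&=\{u\ge0:\ u\le\varphi(u_0,u_1)\text{ for some }
u_0\in U^0_m,\ u_1\in U^1_l\},\\
V_{m,l}&=\{v\ge0:\ 2v\le\hat\varphi(v_0,v_1)\text{ for some }
v_0\in V^0_m,\ v_1\in V^1_l\}.
\end{align*}
Then (a) follows from $\varphi(a,b)\hat\varphi(c,d)\le ac+bd$. For (b),
write $|\xi|\le\varphi(\xi_0,\xi_1)$ and
$2|\eta|\le\hat\varphi(\eta_0,\eta_1)$, and apply (b) to each pair
$(\xi_i,\eta_i)$. Thus the class is stable under this construction, in
particular under sums and intersections. Taking $X_1=L^\infty$ gives the
Orlicz--Lorentz spaces and the robust Orlicz spaces
$\{\xi:\Phi(\alpha\xi)\in M^{\mathcal P}_u\text{ for some }\alpha>0\}$.
\end{example}

We return to Fenchel duality. In robust utility maximization, $I$ below is
a robust integral functional, and $\xi$ and $\mathcal C$ are, up to sign,
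a random endowment and the set of attainable gains.

\begin{corollary}[Fenchel duality]\label{cor:Fenchel}
Suppose that $X'$ has property (C) and that $I$ satisfies
Assumption~\ref{as:B}. Let $\mathcal C\subset X$ be nonempty and convex,
and suppose $w(\xi):=\inf_{\zeta\in\mathcal C}I(\xi+\zeta)>-\infty$ on
$X$. Then
\[
\inf_{\zeta\in\mathcal C}I(\xi+\zeta)
=\sup_{\eta\in X'}\Bigl(\E[\xi\eta]-I^*(\eta)
+\inf_{\zeta\in\mathcal C}\E[\zeta\eta]\Bigr),\quad\forall\xi\in X,
\]
if and only if $w$ has the Fatou property.
\end{corollary}
\begin{proof}
The function $w$ is convex and lies below a translate of $I$, so it
satisfies Assumption~\ref{as:B}. Its conjugate is
$w^*(\eta)=I^*(\eta)-\inf_{\zeta\in\mathcal C}\E[\zeta\eta]$. Apply
Theorem~\ref{thm:char}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:char}}\label{sec:proofChar}

The first step is valid in every function space.

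\begin{lemma}\label{lem:countable}
Let $F$ satisfy Assumption~\ref{as:B} and have the Fatou property. Fix
$\xi_0\in X$ and a real number $a<F(\xi_0)$. Then the sets
\[
H_\xi:=\{\eta\in X':\ a+\E[(\xi-\xi_0)\eta]\le F(\xi)\},\quad\xi\in X,
\]
have the countable intersection property.
\end{lemma}
\begin{proof}
Let $S=\{\zeta_n:n\in\N\}\subset X$. We may assume that $S$ contains
$\xi_0$ and the point $\xi_1$ of \eqref{eq:B}. Put
\[
e:=1+\sum_n2^{-n}\frac{|\zeta_n|}{1+\|\zeta_n\|}\in X.
\]
The subspace $eL^\infty$ of $X$ contains $S$ and $L^\infty$. The function
$G(u):=F(eu)$ on $L^\infty$ is proper and convex, and it has the Fatou
property because $e\in X$. It is therefore $\sigma(L^\infty,L^1)$-lsc.
Since $a<G(\xi_0/e)$, the Fenchel--Moreau theorem gives $g\in L^1$ with
$a+\E[(u-\xi_0/e)g]\le G(u)$ for all $u\in L^\infty$. For $\eta:=g/e$ this
reads
\[
a+\E[(\xi-\xi_0)\eta]\le F(\xi),\quad\forall\xi\in eL^\infty.
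\]
It remains to see that $\eta\in X'$. For $\zeta\in L^\infty$ with
$\|\zeta\|\le r$, take $\xi=\xi_1+|\zeta|\operatorname{sgn}\eta$ to get
\[
\E[|\zeta\eta|]\le F(\xi_1+|\zeta|\operatorname{sgn}\eta)-a-\E[(\xi_1-\xi_0)\eta].
\]
The right side is bounded above uniformly in $\zeta$ by \eqref{eq:B}.
Hence $\eta\in X'$ by \eqref{eq:Kothe}, and
$\eta\in\bigcap_{\xi\in S}H_\xi$.
\end{proof}

\begin{proof}[Proof of (v) $\Rightarrow$ (i)]
The sets $H_\xi$ are $\sigma(X',X)$-closed and convex, so they have a
common point $\eta$. This means that $\E[\xi_0\eta]-F^*(\eta)\ge a$. As
$\xi_0$ and $a<F(\xi_0)$ are arbitrary, \eqref{eq:rep} follows.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv)]
For the first implication, apply (i) to $\delta_C$. For the second, a
finite convex $F$ with the Fatou property is norm continuous by
Remark~\ref{rem:finite}. For $b>\inf F$, the order closed convex set
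$\{F\le b\}$ thus has nonempty interior, and is $\sigma(X,X')$-closed by
(ii). Any other sublevel set is empty or an intersection of these. So $F$
is $\sigma(X,X')$-lsc. For the third implication, use
$\rho^*=\delta_{\mathcal Q_\rho}$.
\end{proof}

\begin{proof}[Proof of (iv) $\Rightarrow$ (v)]
All topological terms in $X'$ refer to $\sigma(X',X)$. Let $\mathcal K$ be
a family of closed convex sets with the countable intersection property.
By Remark~\ref{rem:ball} and scaling, we may assume that $\mathcal K$ is
stable under countable intersections and that its members lie in the ball
of radius $1/\|1\|$. In particular, $\E[|\eta|]\le1$ on each member. Put
$R:=1/\|1\|+\|1\|_{X'}$, and for $K\in\mathcal K$ let
\[
\mathcal P_K:=\{\psi\in X':\ \psi\ge0,\ \E[\psi]=1,\ \|\psi\|_{X'}\le R,\
K\cap[-\psi,\psi]\ne\emptyset\}.
\]
This set is convex. It is nonempty, since it contains
$|\eta|+1-\E[|\eta|]$ for every $\eta\in K$.

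The set $\mathcal P_K$ is also closed. Let $\psi_\alpha\in\mathcal P_K$
converge to $\psi\in X'$, and choose
$\eta_\alpha\in K\cap[-\psi_\alpha,\psi_\alpha]$. The bounded net
$(\eta_\alpha)$ has a weak* cluster point $\nu\in X^*$, and
$|\nu(\xi)|\le\E[|\xi|\psi]$ for all $\xi\in X$. By \eqref{eq:regular},
$\nu\in X'$. Thus $\nu\in K\cap[-\psi,\psi]$, and $\psi\in\mathcal P_K$.
The same argument shows that each interval $[-\psi,\psi]$ is compact.

Now define
\[
\rho(\xi):=\inf_{K\in\mathcal K}\rho_K(\xi),\qquad
\rho_K(\xi):=\sup_{\psi\in\mathcal P_K}\E[\xi\psi].
\]
Each $\rho_K$ is a finite coherent risk measure with the Fatou property,
and $\rho_K\le\rho_{K'}$ if $K\subset K'$. Since $\mathcal K$ is stable
under countable intersections, $\rho$ coincides on any given countable set
with a single $\rho_K$. Hence $\rho$ is itself a finite coherent risk
measure with the Fatou property. By (iv), there is a
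$\psi\in\mathcal Q_\rho$. By the Hahn--Banach theorem, $\psi$ belongs to
every $\mathcal P_K$. The compact sets $K\cap[-\psi,\psi]$ are therefore
nonempty and directed downwards, so they have a common point.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:tails} and
Theorem~\ref{thm:Orlicz}}\label{sec:proofOrlicz}

The first argument adapts the proof that weakly countably determined
Banach spaces are weakly Lindel\"of \cite{Ta,Va}.

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
By Remark~\ref{rem:ball}, it suffices to consider a family $\mathcal K$ of
nonempty $\sigma(X',X)$-closed subsets of a ball which is stable under
countable intersections. Put
\[
Z_{m,k}:=\{\eta\in X':\ |\eta|\ind_A\in V_m\text{ whenever }\PP(A)<1/k\},
\]
and let $\mathcal Z$ be the countable family consisting of $X'$ and the
finite intersections of these sets. For each $Z\in\mathcal Z$ which misses
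some member of $\mathcal K$, select one such member. Take $\eta_0$ in the
intersection of the selected members. Then every $Z\in\mathcal Z$
containing $\eta_0$ meets every $K\in\mathcal K$. Consequently
\[
\{Z\cap K:\ \eta_0\in Z\in\mathcal Z,\ K\in\mathcal K\}
\]
is a filter base in a ball of $X^*$. Let $\nu\in X^*$ be a weak* cluster
point of it.

Fix $\xi\in X$ and $\eps>0$. Definition~\ref{def:tails}(b), applied to
$\xi/\eps$ and $\eta_0$, gives $m,k$ such that $\eta_0\in Z_{m,k}$ and
$|\xi|\ind_A/\eps\in U_m$ whenever $\PP(A)<1/k$. For such $A$, we have
$|\E[\xi\ind_A\eta]|\le\eps$ for all $\eta\in Z_{m,k}$ by
Definition~\ref{def:tails}(a). Since $\nu$ lies in the weak* closure of
$Z_{m,k}$, also $|\nu(\xi\ind_A)|\le\eps$. So $\nu\in X'$ by
\eqref{eq:regular}. As $\nu$ lies in the closure of each $K\in\mathcal K$,
it is a common point of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Orlicz}]
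By Example~\ref{ex:Orlicz} and Proposition~\ref{prop:tails}, $(L^\Phi)'$
has property (C). The equivalence now follows from
Theorem~\ref{thm:char}.

For the attainment, let $F$ be finite and satisfy \eqref{eq:Orlicz}. If
$\Psi$ takes the value $\infty$, then $L^\Phi=L^1$ and
$L^\Psi=(L^\Phi)^*$, and the continuous convex function $F$ has a
subgradient everywhere. Otherwise we replace $\Psi$ by
$y\mapsto\int_0^{|y|}(1+\Psi(t)/t)(t\wedge1)\,dt$, and $\Phi$ by its
conjugate. This changes the two spaces only by equivalent norms. We may
thus assume that $\Psi$ is continuously differentiable and vanishes only
at $0$. We follow the iteration of Borwein and Preiss \cite{BP}, with a
modular in place of the norm.

Fix $\xi_0\in L^\Phi$ and $\eps\in(0,1)$. The convex function
$J(\eta):=F^*(\eta)+F(\xi_0)-\E[\xi_0\eta]$ is
$\sigma(L^\Psi,L^\Phi)$-lsc, and $\inf J=0$ by \eqref{eq:Orlicz}. We have
$J(\eta)\ge\E[\zeta\eta]+F(\xi_0)-F(\xi_0+\zeta)$ for all
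$\zeta\in L^\Phi$, and $F$ is continuous at $\xi_0$. Hence
$\|\eta\|_\Psi\le R$ on $K:=\{J\le1\}$ for some $R\ge1$. Put
$g(\eta):=\E[\Psi(\eta/(4R))]$. This function is convex and
$\sigma(L^\Psi,L^\Phi)$-lsc, and $g\le1$ on $K-K$. Choose $\eta_n\in K$
recursively so that
\[
J_n(\eta_n)\le m_n+4^{-n},\quad\text{where }
J_n:=J+\eps\sum_{1\le k<n}2^{-k}g(\cdot-\eta_k),\quad m_n:=\inf_KJ_n.
\]
Since $J_{n+1}(\eta_n)=J_n(\eta_n)$, we have
$m_n\le m_{n+1}\le m_n+4^{-n}$. For $k>n$, therefore,
\[
m_n+\eps2^{-n}g(\eta_k-\eta_n)\le J_k(\eta_k)\le m_n+2\cdot4^{-n}.
\]
By Jensen's inequality, $(\eta_n)_n$ is Cauchy in $L^1$. Its limit $\eta$
satisfies $g(\eta-\eta_n)\le2^{1-n}/\eps$ by Fatou's lemma. These bounds
are summable, so $\eta_n\to\eta$ a.s.\ and
$\sup_n|\eta-\eta_n|\in L^\Psi$. Thus $\eta_n\to\eta$ for
$\sigma(L^\Psi,L^\Phi)$, and $\eta\in K$. With $J_\infty:=\sup_nJ_n$,
lower semicontinuity gives
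\[
J_n(\eta)\le\liminf_kJ_k(\eta_k)=\lim_km_k\le\inf_KJ_\infty\le\eps,
\quad\forall n.
\]
So $\eta$ minimizes $J_\infty$ on $K$, and $J(\eta)<1$. Put
\[
\zeta:=\frac{\eps}{4R}\sum_k2^{-k}\,\Psi'\Bigl(\frac{\eta-\eta_k}{4R}\Bigr).
\]
The inequality $\Phi(\Psi'(y))\le y\Psi'(y)\le\Psi(2y)$ shows that each
$\Psi'((\eta-\eta_k)/(4R))$ has norm at most $1$ in $L^\Phi$. Hence
$\|\zeta\|_\Phi\le\eps$.

If $J(\eta')<\infty$, then $\eta+t(\eta'-\eta)\in K$ for small $t>0$.
Divide the inequality $J_\infty(\eta+t(\eta'-\eta))-J_\infty(\eta)\ge0$ by
$t$, and let $t\downarrow0$. Convexity of $J$, and monotone convergence of
the difference quotients of $\Psi$, give
\[
J(\eta')-J(\eta)+\E[\zeta(\eta'-\eta)]\ge0.
\]
This says that $\eta$ attains the supremum in \eqref{eq:Orlicz} at
$\xi=\xi_0-\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Cb}}\label{sec:proofCb}

Spaces of Lipschitz functions now take the place of $eL^\infty$. For a
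complete metric $d$ inducing the topology of $E$, let $\BL(d)$ be the
space of bounded $d$-Lipschitz functions, normed by
$\|\xi\|_\infty\vee\mathrm{Lip}_d(\xi)$. Its unit ball is compact and
metrizable for pointwise convergence. By the Dixmier--Ng theorem
\cite{Ng}, $\BL(d)$ is the dual of the Banach space $\BL(d)_*$ of linear
functionals that are pointwise continuous on this ball. On bounded sets,
the weak* topology is that of pointwise convergence.

The next lemma is known from the theory of uniform measures (see
\cite{Pa}). We include a proof.

\begin{lemma}\label{lem:measure}
If $\ell\in\BL(d)_*$ is continuous for $\|\cdot\|_\infty$, there is a
$\mu\in\ca(E)$ with $\ell(\xi)=\int\xi\,d\mu$ for all $\xi\in\BL(d)$.
\end{lemma}
\begin{proof}
The functional $\ell$ is order bounded on the vector lattice $\BL(d)$. So
it has a modulus $\lambda$, the positive linear functional given for
$u\ge0$ by $\lambda(u)=\sup\{\ell(\xi):|\xi|\le u\}$. Given $\eps>0$,
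choose $h\in\BL(d)$ with $|h|\le1$ and $\ell(h)>\lambda(1)-\eps$. The
functional $\xi\mapsto\lambda(\xi)-\ell(h\xi)$ is positive and smaller
than $\eps$ at $1$. Hence $|\lambda(\xi)-\ell(h\xi)|\le\eps\|\xi\|_\infty$.
Since $\xi\mapsto\ell(h\xi)$ belongs to $\BL(d)_*$ and $\eps$ is
arbitrary, $\lambda\in\BL(d)_*$.

We claim that $\lambda(u_j)\to0$ whenever $u_j\in\BL(d)$ and
$1\ge u_j\downarrow0$ pointwise. Fix $\eps>0$ and a dense sequence
$(s_i)_i$ in $E$. For fixed $k$, the functions
$1\wedge k\,d(\cdot,\{s_1,\dots,s_n\})$ are bounded in $\BL(d)$ and tend
pointwise to $0$ as $n\to\infty$. One of them, say $g_k$, thus satisfies
$\lambda(g_k)\le\eps2^{-k}$. For some $j$ we have
\begin{equation}\label{eq:Dini}
u_j\le\eps+g_1+\dots+g_j.
\end{equation}
Otherwise there are points $t_j$ with $u_j(t_j)>\eps$ and $g_k(t_j)<1$ for
all $k\le j$. The latter inequalities make $(t_j)_j$ totally bounded, so
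it has a cluster point $t$ by completeness. Then $u_i(t)\ge\eps$ for every
$i$, a contradiction. By \eqref{eq:Dini},
$\lim_j\lambda(u_j)\le\eps(\lambda(1)+1)$, which proves the claim.

The Daniell--Stone theorem now represents the positive functionals
$(\lambda\pm\ell)/2\le\lambda$ by finite Borel measures. Take $\mu$ to be
their difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cb}]
Dominated convergence gives (i) $\Rightarrow$ (ii), and (ii)
$\Rightarrow$ (iii) is trivial. Assume (iii). A uniformly convergent
sequence in $C_b(E)$ is equicontinuous, so $F$ is norm lsc, and hence
continuous if it is finite. In either case, $F$ is bounded above on a ball
with some centre $\xi_1$.

Fix $\xi_0\in C_b(E)$ and a real $a<F(\xi_0)$, and put
\[
H_\xi:=\Bigl\{\mu\in\ca(E):\ a+\int(\xi-\xi_0)\,d\mu\le F(\xi)\Bigr\},
\quad\xi\in C_b(E).
\]
Let $S=\{\zeta_n:n\in\N\}\subset C_b(E)$ contain $\xi_0$ and $\xi_1$.
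Starting from a complete compatible metric $d_0$ on $E$, define
\[
d(s,t):=d_0(s,t)+\sum_n2^{-n}\frac{|\zeta_n(s)-\zeta_n(t)|}{1+\|\zeta_n\|_\infty}.
\]
This metric is again complete and compatible, and $S\subset\BL(d)$. The
balls of $\BL(d)$ are uniformly bounded and equicontinuous. By (iii), each
sublevel set of $F$ meets each closed ball of $\BL(d)$ in a weak* closed
set. By the Krein--\v Smulian theorem, the proper convex function
$F|_{\BL(d)}$ is weak* lsc. So there is an $\ell\in\BL(d)_*$ with
\[
a+\ell(\xi-\xi_0)\le F(\xi),\quad\forall\xi\in\BL(d).
\]
Taking $\xi=\xi_1+\zeta$ with $\|\zeta\|_\infty$ small, we see that $\ell$
is continuous for $\|\cdot\|_\infty$. By Lemma~\ref{lem:measure}, it is
given by a measure, which lies in $\bigcap_{\xi\in S}H_\xi$.

The $\sigma(\ca(E),C_b(E))$-closed sets $H_\xi$ thus have the countable
intersection property. For this topology, the cone $\ca_+(E)$ is separable
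and metrizable, and $\ca(E)$ is the image of $\ca_+(E)\times\ca_+(E)$
under subtraction. Hence $\ca(E)$ is Lindel\"of, and the sets $H_\xi$ have
a common point $\mu$. It satisfies $\int\xi_0\,d\mu-F^*(\mu)\ge a$, which
proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:proofGeneric}

A functional of the form \eqref{eq:generic} has the Fatou property by
dominated convergence and \eqref{eq:gsup}.

Conversely, let $F$ have the Fatou property. It satisfies
Assumption~\ref{as:B} by Remark~\ref{rem:finite}. Fix $\xi_0\in X$ and a
real $a<F(\xi_0)$. By Lemma~\ref{lem:countable} and
Remark~\ref{rem:ball}, there is a closed ball $B\subset X'$ such that
\[
K(S):=B\cap\bigcap_{\xi\in S}H_\xi\ne\emptyset
\quad\text{for every countable }S\subset X.
\]
The space $L^0$ is Polish; fix a countable base of it. For each basic open
set which misses some $K(S)$, select one such $S$, and let $S_0$ be the
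union of the selected sets. Let $D$ be the closure of $K(S_0)$ in $L^0$.
Then $D$ is a nonempty Polish space contained in $B$. By the choice of
$S_0$, the set $K(S)$ is dense in $D$ for every countable $S\supset S_0$.

Given $\xi\in X$, the function $h_\xi(\eta):=a+\E[(\xi-\xi_0)\eta]$ on $D$
is the pointwise limit of the $L^0$-continuous functions obtained by
truncating $(\xi-\xi_0)\eta$ at $\pm n$. By Baire's theorem, $h_\xi$ is
continuous at each point of $D$ outside a meagre set. We have
$h_\xi\le F(\xi)$ on the dense set $K(S_0\cup\{\xi\})$, hence at every
point of continuity. Thus
\begin{equation}\label{eq:D}
\gsup_{\eta\in D}h_\xi(\eta)\le F(\xi),\ \forall\xi\in X,
\qquad\text{and}\qquad h_{\xi_0}\equiv a.
\end{equation}

Let $T$ be the topological sum of the spaces $D$ over all pairs
$(\xi_0,a)$. It is completely metrizable. On the summand indexed by
$(\xi_0,a)$, let $t\mapsto\eta_t$ be the inclusion into $L^0$, and put
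$c(t):=\E[\xi_0\eta_t]-a$. A subset of $T$ is meagre exactly when its
trace on each summand is meagre. So \eqref{eq:D} gives \eqref{eq:generic}.
\qed

\appendix
\section*{Appendix}

\section{Verification of Example~\ref{ex:tree}}\label{app}

Write $N_s(\xi):=p_s^{-1/2}\int_0^{p_s}\xi^\downarrow(u)\,du$. Each $N_s$
is a rearrangement invariant lattice norm, and
$N_s(\xi_k)\uparrow N_s(\xi)$ when $0\le\xi_k\uparrow\xi$. The norm
\eqref{eq:treenorm} inherits these properties. Moreover,
\begin{equation}\label{eq:treebounds}
p_\emptyset^{1/2}\,\E[|\xi|]\le\|\xi\|,\qquad
\|\ind_A\|\le\sum_sp_s^{-1/2}\bigl(p_s\wedge\PP(A)\bigr)\le\sum_sp_s^{1/2}<\infty.
\end{equation}
Hence $X$ is a function space, and by the Lorentz--Luxemburg theorem
$\|\xi\|=\sup\{\E[|\xi\eta|]:\|\eta\|_{X'}\le1\}$ for all $\xi\in L^0$
(see \cite[Ch.~1]{BS}).

\begin{lemma}
$X=L^{\mathcal P}$, with equivalent norms, for a convex weakly compact set
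$\mathcal P$ of probabilities containing $\PP$.
\end{lemma}
\begin{proof}
Let $R:=1/\|1\|+\|1\|_{X'}$ and
$\mathcal P:=\{Q\ll\PP:\|dQ/d\PP\|_{X'}\le R\}$. This set is convex, is
closed in $L^1$ and contains $\PP$. It is uniformly integrable, since
$Q(A)\le R\|\ind_A\|$, and $\|\ind_A\|\to0$ as $\PP(A)\to0$ by
\eqref{eq:treebounds}. If $\|\eta\|_{X'}\le1/\|1\|$, then
$|\eta|+1-\E[|\eta|]$ is the density of a member of $\mathcal P$ and
dominates $|\eta|$. Therefore
$\|\xi\|/\|1\|\le\sup_{Q\in\mathcal P}\E_Q[|\xi|]\le R\|\xi\|$ on $L^0$.
\end{proof}

\begin{lemma}
$\rho$ is a finite coherent risk measure with the Fatou property, and
$\mathcal Q_\rho=\emptyset$.
\end{lemma}
\begin{proof}
We have $\E[h_s|\xi|]\le N_s(\xi)$ and $\E[g_\beta]\ge p_\emptyset^{1/2}$.
So $\E_{Q_\beta}[|\xi|]\le p_\emptyset^{-1/2}\|\xi\|$ for all $\beta$, and
$\rho$ is finite. It is coherent because the generic supremum is
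increasing, sublinear and commutes with adding constants. It has the Fatou
property by \eqref{eq:gsup}.

Next, $N_s(h_s)=1$, while for $s\ne t$,
\[
N_s(h_t)=\frac{p_s\wedge p_t}{\sqrt{p_sp_t}}
=2^{-|n(s)^2-n(t)^2|}\le2^{-n(s)-n(t)}.
\]
An antichain $S\subset\mathbb T$ contains at most one initial segment of
each $\beta$. Consequently
\begin{equation}\label{eq:antichain}
\Bigl\|\sum_{t\in S}h_t\Bigr\|\le1+\sum_{s,t\in\mathbb T}2^{-n(s)-n(t)}=2
\quad\text{for every antichain }S.
\end{equation}

Suppose that $\eta\in\mathcal Q_\rho$. Let $[s]:=\{\beta:s\prec\beta\}$,
so that $\E[g_\beta h_s]=\ind_{[s]}(\beta)$. Then
$\rho(\pm(h_s-h_{s0}-h_{s1}))=0$, whence
$\E[h_s\eta]=\E[h_{s0}\eta]+\E[h_{s1}\eta]$. There is thus a finite
positive Borel measure $m$ on $\{0,1\}^\N$ with $m([s])=\E[h_s\eta]$ for
all $s$. All the $Q_\beta$ are carried by $\bigcup_sA_s$, so the
probability density $\eta$ vanishes outside this set. Hence $m\ne0$.

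There is a closed nowhere dense set $K\subset\{0,1\}^\N$ with $m(K)>0$.
Indeed, take an atom of $m$ if there is one, and otherwise the complement
of a dense open set of small measure. Let $S$ be the antichain of minimal
$t\in\mathbb T$ with $[t]\cap K=\emptyset$. The sets $[t]$, $t\in S$,
partition the complement of $K$. By \eqref{eq:antichain},
$\xi:=h_\emptyset-\sum_{t\in S}h_t$ belongs to $X$, and
$\E[g_\beta\xi]=\ind_K(\beta)$ for all $\beta$. Since $K$ is meagre,
$\rho(\xi)=0$. On the other hand, monotone convergence gives
$\E[\xi\eta]=m(K)>0$. This contradicts $\eta\in\mathcal Q_\rho$.
\end{proof}

\end{document}
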